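\documentclass[12pt]{amsart}
\usepackage{amssymb,bm,amsmath,amsthm}
\usepackage[centering]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\hdim}{\dim_H}
\newcommand{\N}{\mathbb N}
\newcommand{\lm}{\mathcal L}
\newcommand{\hc}{\mathcal H_\infty}
\newcommand{\cc}{\mathcal C}

\begin{document}
\title[Dirichlet non-improvable numbers and shrinking targets]{A short proof of the dimension formula for Dirichlet non-improvable numbers with shrinking targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be the Gauss map, let $B>1$, and let $\{z_n\}_{n\ge1}$ be any sequence in $[0,1]$. Xiao computed the Hausdorff dimension of the set of $x\in[0,1)$ such that
\[|T^nx-z_n||T^{n+1}x-Tz_n|<B^{-n}\]
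for infinitely many $n$. We give a short, self-contained proof of this result. The lower bound comes from a single observation: an interval can meet at most two members of a disjoint family of intervals without containing them. No pressure function, mass distribution or Cantor subset is needed, and no large intersection theorem is quoted.
\end{abstract}

\maketitle

\section{Introduction}

The quality of the rational approximations to a real number can be read from its continued fraction expansion. This expansion is generated by the Gauss map
\[T(0)=0,\qquad T(x)=1/x-\lfloor 1/x\rfloor\quad(0<x<1).\]
The partial quotients of $x$ are $a_n(x)=\lfloor 1/T^{n-1}x\rfloor$, and $q_n(a_1,\dots,a_n)$ denotes the denominator of the convergent $[a_1,\dots,a_n]$.

For $B>1$ and $m\in\N$, consider
\[E_m(B)=\{x\in[0,1):a_n(x)\cdots a_{n+m-1}(x)\ge B^n\text{ i.o.}\},\]
where ``i.o.'' means ``for infinitely many $n$''. Its Hausdorff dimension was found by Wang and Wu \cite{WW} for $m=1$, and by Huang, Wu and Xu \cite{HWX} in general. By the work of Kleinbock and Wadleigh \cite{KW}, products of two consecutive partial quotients decide whether Dirichlet's theorem can be improved.

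A large partial quotient records a close visit of the orbit to $0$. Replacing $0$ by a moving point $z_n\in[0,1]$ gives a shrinking target problem in the sense of Hill and Velani \cite{HV}. Li, Wang, Wu and Xu \cite{LWWX} solved this problem for $m=1$. For $m=2$, Xiao \cite{X} introduced the set
\[E_2(\{z_n\}_{n\ge1},B)=\{x\in[0,1):|T^nx-z_n||T^{n+1}x-Tz_n|<B^{-n}\text{ i.o.}\}.\]
To state its dimension, put
\[Z_n(s)=\sum_{a_1,\dots,a_n\in\N}q_n(a_1,\dots,a_n)^{-2s}\]
and
\begin{equation}\label{eq:sni}
\begin{split}
s_{n,1}&=\inf\{s\in[0,1]:Z_n(s)B^{-ns^2}\le1\},\\
s_{n,2}&=\inf\{s\in[0,1]:Z_n(s)a_1(z_n)^{1-s}B^{-ns}\le1\},\\
s_{n,3}&=\inf\{s\in[0,1]:Z_n(s)a_1(z_n)^{-s}B^{-ns/2}\le1\}.
\end{split}
\end{equation}
For $z_n=0$ one sets $a_1(z_n)=\infty$, $s_{n,2}=1$ and $s_{n,3}=0$. We also let $a_1(1)=1$, $T1=0$ and $\inf\emptyset=1$; the last convention matters for only finitely many $n$. The pre-dimensional numbers are
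\[s_n=\begin{cases}s_{n,1}&\text{if }s_{n,1}\le s_{n,2},\\ \max\{s_{n,2},s_{n,3}\}&\text{if }s_{n,1}>s_{n,2}.\end{cases}\]

\begin{thm}[{Xiao \cite[Theorem 1.3]{X}}]\label{t:main}
For every $B>1$ and every sequence $\{z_n\}_{n\ge1}$ in $[0,1]$,
\[\hdim E_2(\{z_n\}_{n\ge1},B)=s^*:=\limsup_{n\to\infty}s_n.\]
\end{thm}

The lower bound in \cite{X} is proved in three cases, according to which of the $s_{n,i}$ realises $s^*$. Each case has its own pressure equation, its own measure and its own estimates for the measure of balls. The resulting bounds are inserted into a criterion of He \cite[Corollary 2.6]{He1} for Falconer's large intersection property \cite{F}. Later, He \cite{He2} gave a common treatment of $E_m(B)$ and of targets that are balls. It uses Gibbs measures, the Besicovitch covering theorem and the same criterion.

The proof given here separates the target from the dynamics. Up to a countable set, $E_2(\{z_n\}_{n\ge1},B)$ is $\limsup T^{-n}G_n$ for certain open sets $G_n$. The three expressions in \eqref{eq:sni} combine into one formula for the Hausdorff content of $G_n$. Taking the preimage under $T^n$ essentially multiplies content by $Z_n(s)$, until the content becomes of order one. A nested intervals argument then passes to the limsup set. All three steps of the lower bound follow from the elementary Lemma \ref{l:cover}.

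\begin{rem}
Several ingredients come from earlier work. The covers in Section \ref{s:upper} are essentially those of \cite[Section 3]{X}, with two subcases merged, and the comparison of the $s_{n,i}$ in Lemma \ref{l:pre} follows \cite[Lemma 2.7]{X}. Passing to finitely many words of a fixed length is a standard device \cite{MU,WW}. The statement of Lemma \ref{l:limsup} is not new: it is a form of the results of Falconer \cite{F} and He \cite{He1}, and Eriksson-Bique \cite{EB} obtains bounds of this kind in metric spaces by covering arguments. Everything we use is proved below, apart from textbook facts on continued fractions and Hausdorff content.
\end{rem}

\begin{rem}
The shape of $G_n$ enters only through its content $\hc^s(G_n)$. For arbitrary open sets $G_n\subset(0,1)$ and $1/2<s<1$, the arguments of Sections \ref{ss:upper} and \ref{ss:lower} show that $\hdim\limsup T^{-n}G_n$ is at most $s$ if $\sum_nZ_n(s)\hc^s(G_n)$ converges, and at least $s$ if the terms of this series are unbounded.
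\end{rem}

Section \ref{s:pre} contains the covering lemma and the facts we need about $s^*$. The upper bound occupies Section \ref{s:upper} and the lower bound Section \ref{s:lower}.

\section{Preliminaries}\label{s:pre}

We write $|I|$ for the length of an interval and $\lm$ for Lebesgue measure. Constants implied by $\ll$ depend only on the exponent $s$.

\subsection{Continued fractions}
For $b\in\N$ let $\phi_b(v)=1/(b+v)$. For a word $\bm a=(a_1,\dots,a_n)\in\N^n$ let $\phi_{\bm a}=\phi_{a_1}\circ\cdots\circ\phi_{a_n}$. We call the \emph{open} interval $I(\bm a)=\phi_{\bm a}((0,1))$ a \emph{cylinder} of level $n$, and regard $(0,1)$ as the cylinder of level $0$. Any two cylinders are nested or disjoint, and those of a given level cover all irrationals in $(0,1)$. For $X\subset(0,1)$,
\[T^{-n}X=\bigcup_{\bm a\in\N^n}\phi_{\bm a}(X).\]
In particular, $T^{-n}X$ is open if $X$ is open.

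The following estimates are classical; see \cite{IK,K}.

\begin{prop}\label{p:cf}
Let $\bm a\in\N^n$, $\bm b\in\N^k$ and $q_n=q_n(\bm a)$. Then
\begin{enumerate}
\item $\frac14q_n^{-2}\le|\phi_{\bm a}'|\le q_n^{-2}$ on $[0,1]$;
\item $q_n^2\ge2^{n-1}$ and $\prod_ia_i\le q_n\le\prod_i2a_i$;
\item $q_{n+k}(\bm a,\bm b)\ge q_n(\bm a)q_k(\bm b)$.
\end{enumerate}
\end{prop}

By (2), the series $Z_n(s)$ diverges for $s\le1/2$. For $1/2<s\le1$ it is continuous, and
\begin{equation}\label{eq:zeta}
(\zeta(2s)/4)^n\le Z_n(s)\le\zeta(2s)^n,
\end{equation}
where $\zeta$ is the Riemann zeta function. Put $Z_0=1$. For $1/2<t<s\le1$ we have
\begin{equation}\label{eq:Z}
Z_n(s)\ge1,\qquad Z_{n+k}(s)\le Z_n(s)Z_k(s),\qquad Z_n(s)\le2^{-(n-1)(s-t)}Z_n(t).
\end{equation}
The first inequality holds because $q_n(\bm a)^{-2s}\ge|I(\bm a)|$. The other two follow from (3) and (2).

\subsection{Hausdorff content}
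For $X\subset(0,1)$ and $0<s<1$, let $\hc^s(X)$ be the infimum of $\sum_i|U_i|^s$ over countable covers of $X$ by open intervals $U_i\subset(0,1)$. The content $\hc^s(X)$ is monotone and countably subadditive in $X$, and non-increasing in $s$. It vanishes exactly when the $s$-dimensional Hausdorff measure of $X$ does. In particular, countable sets do not affect it.

Since $(\sum|U_i|)^s\le\sum|U_i|^s$, we have $\lm(V)^s\le\hc^s(V)$ for open $V$, and $\hc^s(I)=|I|^s$ for intervals $I$. Proposition \ref{p:cf}\,(1) gives
\begin{equation}\label{eq:scale}
\tfrac14q_n(\bm a)^{-2s}\hc^s(X)\le\hc^s(\phi_{\bm a}(X))\le q_n(\bm a)^{-2s}\hc^s(X).
\end{equation}

The next lemma is the only tool in the lower bound.

\begin{lem}\label{l:cover}
Let $0<s<1$ and $X\subset(0,1)$. Let $\cc$ be a family of pairwise disjoint open subintervals of $(0,1)$, with union $V$.
\begin{enumerate}
\item We have $\hc^s(X)\ge\min\big\{\inf_{C\in\cc}|C|^s,\ \frac12\sum_{C\in\cc}\hc^s(X\cap C)\big\}$.
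\item If $\lambda>0$ and $\hc^s(X\cap C)\ge\lambda|C|$ for all $C\in\cc$, then
\[\hc^s(X)\ge\tfrac13\min\{\lm(V)^s,\lambda\lm(V)\}.\]
\item If $\hc^s(X\cap C)\ge\frac13|C|^s$ for all $C\in\cc$, then $\hc^s(X)\ge\frac17\hc^s(V)$.
\end{enumerate}
\end{lem}

\begin{proof}
Cover $X$ by open intervals $U_i$, and put $\theta=\sum|U_i|^s$. Let $V_1$ be the union of those $C\in\cc$ that lie inside a single $U_i$, and let $\cc'$ consist of the other members of $\cc$. An interval that meets three disjoint intervals contains the middle one, so each $U_i$ meets at most two members of $\cc'$. Hence
\[\hc^s(V_1)\le\theta\qquad\text{and}\qquad\sum_{C\in\cc'}\hc^s(X\cap C)\le2\theta.\]

(1) If $\theta<\inf_C|C|^s$, then $\cc'=\cc$.

(2) We get $\lm(V)\le\theta^{1/s}+2\theta/\lambda$. So either $\theta^{1/s}\ge\lm(V)/3$ or $\theta/\lambda\ge\lm(V)/3$.

(3) We get $\hc^s(V)\le\theta+\sum_{C\in\cc'}|C|^s\le7\theta$.

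In each case, take the infimum over all covers.
\end{proof}

\subsection{Basic facts}
Define the targets
\[G_n=\{y\in(0,1):Ty\ne0,\ |y-z_n||Ty-Tz_n|<B^{-n}\}.\]
They are open, because $T$ is continuous on each $I(b)$. The set
\[E=\limsup_{n\to\infty}T^{-n}G_n\]
has the same irrational points as $E_2(\{z_n\}_{n\ge1},B)$. So it suffices to prove that $\hdim E=s^*$.

When $n$ is fixed, we abbreviate
\[\delta=B^{-n},\qquad z=z_n,\qquad A=a_1(z_n),\qquad w=Tz_n\in[0,1).\]
Thus $z\le1/A$, and $z=\phi_A(w)$ unless $z=0$. For $1/2<s<1$ put
\begin{equation}\label{eq:h}
h_n(s)=\max\big\{\min\{\delta^{s^2},A^{1-s}\delta^s\},\ A^{-s}\delta^{s/2}\big\},
\end{equation}
where $\infty^{1-s}=\infty$ and $\infty^{-s}=0$. The inner minimum equals $\min\{A,\delta^{-s}\}^{1-s}\delta^s$. We shall see that $\hc^s(G_n)$ is comparable to $h_n(s)$. First we relate $h_n$ to $s^*$.

\begin{lem}\label{l:pre}
We have $s^*>1/2$. The sequence $f_n(s)=Z_n(s)h_n(s)$ is summable if $s^*<s<1$, and unbounded if $1/2<s<s^*$.
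\end{lem}

\begin{proof}
Let $f_{n,1},f_{n,2},f_{n,3}$ be the three non-increasing functions of $s$ that are compared with $1$ in \eqref{eq:sni}. Then $f_n=\max\{\min\{f_{n,1},f_{n,2}\},f_{n,3}\}$. We claim that, correspondingly,
\[s_n=\max\{\min\{s_{n,1},s_{n,2}\},s_{n,3}\}.\]
It is enough to show that $s_{n,1}\le s_{n,2}$ implies $s_{n,3}\le s_{n,1}$. This is clear if $z=0$ or $s_{n,1}=1$. Otherwise $t=s_{n,1}$ lies in $(1/2,1)$ by \eqref{eq:zeta}, and $f_{n,1}(t)\le1\le f_{n,2}(t)$ by continuity. This gives $A\ge\delta^{-t}$. Hence $f_{n,3}(t)\le f_{n,1}(t)\le1$, and the claim follows.

Consequently, for $1/2<s<1$,
\[s>s_n\ \Longrightarrow\ f_n(s)\le1,\qquad s<s_n\ \Longrightarrow\ f_n(s)>1.\]
Choose $s\in(1/2,1)$ with $\zeta(2s)>4B$. Since $h_n(s)\ge B^{-n}$, \eqref{eq:zeta} gives $f_n(s)>1$ for all $n$. So $s^*\ge s>1/2$.

Finally, $h_n$ is non-increasing, so \eqref{eq:Z} gives
\[f_n(s)\le2^{-(n-1)(s-t)}f_n(t)\qquad(1/2<t<s<1).\]
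If $s^*<t<s$, then $f_n(t)\le1$ for large $n$, so $f_n(s)$ is summable. If $t<s<s^*$, then $f_n(s)>1$ infinitely often, so $f_n(t)$ is unbounded.
\end{proof}

\section{Upper bound of $\hdim E_2(\{z_n\}_{n\ge1},B)$}\label{s:upper}

Fix $1/2<s<1$. We first show that
\begin{equation}\label{eq:upper}
\hc^s(G_n)\ll h_n(s).
\end{equation}
Write $y\in G_n$ as $y=\phi_b(v)$, with $b\in\N$ and $v=Ty\in(0,1)$. Recall that $\phi_b$ multiplies lengths by at most $b^{-2}$.

\subsection{A cover of $G_n$ when $A\ge\delta^{-s}$}
Here $z\le\delta^s$. We cover the points $y\le2\delta^s$ by a single interval. If $y>2\delta^s$, then $b<\delta^{-s}$ and $|y-z|>y/2>1/(4b)$, so $|v-w|<4b\delta$. For each $b$, this confines $y$ to an interval of length at most $8\delta/b$. Therefore
\[\hc^s(G_n)\ll\delta^{s^2}+\sum_{b<\delta^{-s}}(\delta/b)^s\ll\delta^{s^2}\le h_n(s).\]

\subsection{A cover of $G_n$ when $A<\delta^{-s}$}
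Put $u=v-w$. Since $|y-z|=|u+b-A|/((b+v)(A+w))$, the condition $y\in G_n$ implies
\[|u|\,|u+b-A|<4Ab\delta.\]
If $b=A$, then $|u|<2A\delta^{1/2}$, which confines $y$ to an interval of length at most $4\delta^{1/2}/A$. If $b\ne A$, then one of the two factors is at least $|b-A|/2$, so the other is less than $8Ab\delta/|b-A|$. This confines $y$ to two intervals, each of length at most $16A\delta/(b|b-A|)$.

To sum over $b\ne A$, let $m$ be the smaller of $b$ and $|b-A|$. The larger is at least $\max\{m,A/2\}$, and each $m\in\N$ arises from at most three values of $b$. As $1/2<s<1$,
\[\sum_{b\ne A}\Big(\frac{A}{b|b-A|}\Big)^s\ll\sum_{m\le A}m^{-s}+A^s\sum_{m>A}m^{-2s}\ll A^{1-s}.\]
Thus $\hc^s(G_n)\ll A^{-s}\delta^{s/2}+A^{1-s}\delta^s\le2h_n(s)$. This proves \eqref{eq:upper}.

\subsection{Completing the proof of the upper bound}\label{ss:upper}
There is nothing to prove if $s^*=1$, so let $s^*<s<1$. By \eqref{eq:scale} and \eqref{eq:upper}, for every $j$,
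\[\hc^s(E)\le\sum_{n\ge j}\hc^s(T^{-n}G_n)\le\sum_{n\ge j}Z_n(s)\hc^s(G_n)\ll\sum_{n\ge j}f_n(s).\]
The right side tends to $0$ as $j\to\infty$, by Lemma \ref{l:pre}. Hence $\hdim E\le s^*$.

\section{Lower bound of $\hdim E_2(\{z_n\}_{n\ge1},B)$}\label{s:lower}

We apply Lemma \ref{l:cover} in turn to the targets, to their preimages and to the limsup set.

\subsection{The content of the targets}

\begin{lem}\label{l:target}
For $1/2<s<1$ we have $h_n(s)\ll\hc^s(G_n)$.
\end{lem}

\begin{proof}
For $0<r\le1$, the interval $J_r=\{v\in(0,1):|v-w|<r\}$ has length at least $r$. So \eqref{eq:scale} gives $\hc^s(\phi_b(J_r))\ge\frac14r^sb^{-2s}$.

Let $N=\lfloor\min\{A,\delta^{-s}\}\rfloor\ge1$, and note that $N\delta\le N\delta^s\le1$. If $b\ge N$, then $z$ and $I(b)$ both lie in $[0,1/N]$. Hence $\phi_b(J_{N\delta})\subset G_n$, and since $|I(b)|\le b^{-2}$,
\[\hc^s(G_n\cap I(b))\ge\tfrac14(N\delta)^sb^{-2s}\ge\tfrac14N^{2-s}\delta^s|I(b)|.\]
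These cylinders have total length $1/N$. By Lemma \ref{l:cover}\,(2),
\[\hc^s(G_n)\ge\tfrac13\min\{N^{-s},\tfrac14N^{1-s}\delta^s\}=\tfrac1{12}N^{1-s}\delta^s.\]
Up to a constant, this is the first entry of the maximum in \eqref{eq:h}.

If $A>\delta^{-1/2}$, the second entry is at most $\delta^s$, and so at most the first. If $A\le\delta^{-1/2}$, take $r=A\delta^{1/2}$. For $v\in J_r$,
\[|\phi_A(v)-z|\,|v-w|\le A^{-2}|v-w|^2<\delta.\]
Thus $\phi_A(J_r)\subset G_n$, and $\hc^s(G_n)\ge\frac14A^{-s}\delta^{s/2}$.
\end{proof}

\subsection{The content of preimages}

\begin{lem}\label{l:pull}
Let $1/2<t<s<1$. There is $c=c(s,t)>0$ such that, for all $X\subset(0,1)$ and $n\ge0$,
\[\hc^t(T^{-n}X)\ge c\min\{1,Z_n(s)\hc^t(X)\}.\]
\end{lem}

\begin{proof}
By \eqref{eq:Z}, there is $\ell$ with $Z_\ell(t)>8Z_\ell(s)$. Choose a finite set $W\subset\N^\ell$ with $\sum_{\bm a\in W}q_\ell(\bm a)^{-2t}\ge8Z_\ell(s)$, and put $\eta=\min_{\bm a\in W}|I(\bm a)|^t$.

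Let $Y\subset(0,1)$. Apply Lemma \ref{l:cover}\,(1) to the set $T^{-\ell}Y$ and the cylinders $I(\bm a)$, $\bm a\in W$. Since $I(\bm a)\cap T^{-\ell}Y=\phi_{\bm a}(Y)$, \eqref{eq:scale} yields
\[\hc^t(T^{-\ell}Y)\ge\min\{\eta,Z_\ell(s)\hc^t(Y)\}.\]
As $Z_\ell(s)\ge1$, induction on $m\ge0$ gives
\[\hc^t(T^{-m\ell}Y)\ge\min\{\eta,Z_\ell(s)^m\hc^t(Y)\}.\]
Now write $n=m\ell+r$ with $0\le r<\ell$, and take $Y=T^{-r}X$. Applying \eqref{eq:scale} $r$ times to $\phi_1$ gives $\hc^t(Y)\ge4^{-r}\hc^t(X)$, and \eqref{eq:Z} gives $Z_n(s)\le Z_\ell(s)^mZ_1(s)^r$. So we may take $c=\min\{\eta,(4Z_1(s))^{-\ell}\}$.
\end{proof}

\subsection{Passing to the limsup set}

\begin{lem}\label{l:limsup}
Let $0<t<1$ and $\kappa>0$. Let $V_1,V_2,\ldots\subset(0,1)$ be open sets such that $\hc^t(V_j\cap I)\ge\kappa|I|^t$ for every $j$ and every cylinder $I$. Then $\hc^t(\bigcap_jV_j)\ge1/3$.
\end{lem}

\begin{proof}
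Suppose not. Then $\bigcap_jV_j$ lies in an open set $U\subset(0,1)$ with $\hc^t(U)<1/3$. Call a cylinder $I$ \emph{light} if
\[\hc^t(U\cap I)<\tfrac13|I|^t.\]
Thus $(0,1)$ is light. We claim that for every light $I$ and every $j$ there is a light cylinder of length at most $1/j$ whose closure lies in $V_j\cap I$.

Consider the cylinders $C\subset I$ of one fixed level, so high that all of them satisfy $|C|\le1/j$ and $(|C|/|I|)^{1-t}\le\kappa/7$. Their total length is $|I|$. Apply Lemma \ref{l:cover}\,(2) with $X=U\cap I$ and $\lambda=|I|^{t-1}$. Its conclusion fails because $I$ is light. So one of these cylinders $C$ satisfies
\[\hc^t(U\cap C)<|I|^{t-1}|C|\le\tfrac{\kappa}{7}|C|^t\le\tfrac17\hc^t(V_j\cap C).\]
Among the cylinders whose closure lies in the open set $V_j\cap C$, take the maximal ones. They are pairwise disjoint and cover all irrationals in $V_j\cap C$, so their union has content $\hc^t(V_j\cap C)$. If none of them were light, Lemma \ref{l:cover}\,(3) with $X=U\cap C$ would contradict the last display. This proves the claim.

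Starting from $K_0=(0,1)$, the claim produces light cylinders $K_j$ with $\overline{K_j}\subset V_j\cap K_{j-1}$ and $|K_j|\to0$. Their closures have a common point, which belongs to $\bigcap_jV_j\subset U$. Since $U$ is open, $K_j\subset U$ for large $j$. But then $\hc^t(U\cap K_j)=|K_j|^t$, so $K_j$ is not light, a contradiction.
\end{proof}

\subsection{Completing the proof of Theorem \ref{t:main}}\label{ss:lower}
Recall that $s^*>1/2$, and fix $1/2<t<s<s^*$. By Lemmas \ref{l:pre} and \ref{l:target}, the sequence $Z_n(s)\hc^s(G_n)$ is unbounded.

Let $I=I(\bm u)$ be a cylinder of level $k$. For $n\ge k$ we have
\[I\cap T^{-n}G_n=\phi_{\bm u}(T^{-(n-k)}G_n).\]
Using \eqref{eq:scale}, the bound $q_k(\bm u)^{-2}\ge|I|$, Lemma \ref{l:pull} and \eqref{eq:Z}, we obtain
\begin{align*}
\hc^t(I\cap T^{-n}G_n)&\ge\frac c4|I|^t\min\{1,Z_{n-k}(s)\hc^t(G_n)\}\\
&\ge\frac c4|I|^t\min\Big\{1,\frac{Z_n(s)\hc^s(G_n)}{Z_k(s)}\Big\}.
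\end{align*}
The last minimum equals $1$ for infinitely many $n$. Hence the open sets $V_j=\bigcup_{n\ge j}T^{-n}G_n$ satisfy the hypothesis of Lemma \ref{l:limsup} with $\kappa=c/4$. Their intersection is $E$, so $\hc^t(E)>0$ and $\hdim E\ge t$. Letting $t\uparrow s$ and then $s\uparrow s^*$ gives $\hdim E\ge s^*$. Together with Section \ref{s:upper}, this proves the theorem.\qed

\end{document}
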